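\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\uin}[1]{|||#1|||}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qed}{\hfill$\square$\par\vskip18pt}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An Arithmetic-Geometric Mean Inequality\\ for Any Number of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract: }
In every unitarily invariant norm, the average of the $m!$ products of $m$ positive
semidefinite matrices is at most the arithmetic mean of their $m$th powers. We prove this for
all $m$, in a stronger form involving a power mean of fixed order. In the operator norm the
quadratic mean suffices, even for Hermitian matrices, and for these the order $2$ is optimal.

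\section{Introduction}
The symmetrised product of $n\times n$ matrices $A_1,\ldots,A_m$ is
\begin{equation}\label{eq:S}
S=S(A_1,\ldots,A_m)=\frac1{m!}\sum_\pi A_{\pi(1)}A_{\pi(2)}\cdots A_{\pi(m)},
\end{equation}
where $\pi$ runs over all permutations. For non-negative scalars, the arithmetic-geometric mean
inequality bounds it by $(a_1^m+\cdots+a_m^m)/m$.

For two positive semidefinite (PSD) matrices much is known. Bhatia and Kittaneh \cite{bk} proved
the singular value inequality $2\sigma_j(AB)\le\sigma_j(A^2+B^2)$. It is the case $\nu=1/2$ of the
inequality for Heinz means,
\[
\sigma_j(A^\nu B^{1-\nu}+A^{1-\nu}B^\nu)\le\sigma_j(A+B),\qquad 0\le\nu\le1,
\]
which was conjectured by Zhan and proved by Audenaert \cite{aud}. Its version for unitarily
invariant norms $\uin{\cdot}$ goes back to Bhatia and Davis \cite{bd}. If one permutes the matrices
rather than the exponents, as in (\ref{eq:S}), one arrives at Bourin's conjecture \cite{bourin}
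\begin{equation}\label{eq:bourin}
\uin{A^\nu B^{1-\nu}+B^\nu A^{1-\nu}}\le\uin{A+B},
\end{equation}
which Tian and Xu \cite{tx} have recently settled.

For more than two matrices the picture is quite different. Write
\[
M_p=\Big(\frac1m\sum_{i=1}^m|A_i|^p\Big)^{1/p}
\]
for the power mean of order $p$, and $\|\cdot\|$ for the operator norm. Recht and R\'e \cite{rr}
conjectured that PSD matrices satisfy
\begin{equation}\label{eq:rr}
\|S\|\le\|M_1\|^m.
\end{equation}
Zhang \cite{zhang} proved this for $m=3$. Lai and Lim \cite{ll} checked it for $m=4$ by semidefinite
programming, but found it to be false for $m=5$, and De Sa \cite{desa} gave explicit counterexamples.
Albar, Junge and Zhao \cite{ajz} obtained (\ref{eq:rr}) with an additional factor $m^m$. Zhong \cite{zhong}
proved its analogue for products of only $k$ of the matrices, provided $m\ge2\lceil k/2\rceil^2$.
For general unitarily invariant norms, Israel, Krahmer and Ward \cite{ikw} proved a related inequality
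between averages of norms of products of three factors.

Here we show that the arithmetic-geometric mean inequality does hold for any number of matrices.
For all $m$, all PSD $A_1,\ldots,A_m$ and every unitarily invariant norm,
\begin{equation}\label{eq:agm}
\Big|\Big|\Big|\frac1{m!}\sum_\pi A_{\pi(1)}\cdots A_{\pi(m)}\Big|\Big|\Big|
\le\Big|\Big|\Big|\frac{A_1^m+\cdots+A_m^m}{m}\Big|\Big|\Big|.
\end{equation}
There is equality when the $A_i$ coincide. To our knowledge (\ref{eq:agm}) is new for every $m\ge3$,
and for $m\ge5$ it is new even in the operator norm.

The right-hand side of (\ref{eq:agm}) is $\uin{M_m^m}$, but the order of the mean need not grow
with $m$. We prove that $\uin{S}\le\uin{M_5^m}$ for all $m$. For arbitrary Hermitian matrices we prove
\begin{equation}\label{eq:qm}
\|S\|\le\|M_2\|^m\qquad\mbox{and}\qquad\uin{S}\le2\,\uin{M_2^m},
\end{equation}
and we show that $M_2$ cannot be replaced there by any $M_p$ with $p<2$. Thus the false inequality
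(\ref{eq:rr}) becomes true, with constant $1$, once the arithmetic mean is replaced by the quadratic mean.

The starting point is an inequality in the PSD order between symmetrised products of
subfamilies (Section 3), which settles the operator norm. A variational argument then gives access to the other
norms (Section 4) and leads to (\ref{eq:agm}) (Section 5).

\bigskip

\textit{Remark:} Three natural strengthenings of (\ref{eq:agm}) are false.

(a) The inequality does not hold for individual singular values, for any $m\ge2$. Let $P_1,P_2$ be
non-commuting projections on $\C^2$, and take $A_1=tP_1$, $A_2=P_2$ and all other $A_i=I$.
Then $S=t(P_1P_2+P_2P_1)/2$ is invertible, so $\sigma_2(S)\to\infty$ as $t\to\infty$, whereas
$\sigma_2(M_m^m)\le1$.

(b) The average over $\pi$ cannot be dropped, as an example from \cite{rr} shows. If $A_k$ projects onto the line
at angle $k\pi/m$ in $\R^2$, then $M_m^m=I/2$, whereas $\|A_1\cdots A_m\|=\cos^{m-1}(\pi/m)\to1$.

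(c) Arbitrary unequal exponents, as in (\ref{eq:bourin}), are not possible for three matrices. Take
\[
A_1=\frac13\begin{pmatrix}2&0&1\\0&0&0\\1&0&2\end{pmatrix},\quad
A_2=\frac12\begin{pmatrix}2&0&0\\0&1&-1\\0&-1&1\end{pmatrix},\quad A_3=3I-A_1-A_2,
\]
so that $M_1=I$ and $A_3\ge I$. Let $R_i$ project onto $\ker A_i$. As $\nu\downarrow0$, the mean
$\frac16\sum_\pi A_{\pi(1)}^{1-2\nu}A_{\pi(2)}^\nu A_{\pi(3)}^\nu$ tends to
$I-R_1-R_2+\frac16A_3(R_1R_2+R_2R_1)$. The first row of this matrix is $(1,-\frac1{36},0)$, so its norm exceeds $1$.

\section{Preliminaries}
Eigenvalues $\lambda_j$ of Hermitian matrices and singular values $\sigma_j$ are listed from largest to
smallest, $X\le Y$ means that $Y-X$ is PSD, and $|X|^2=X^*X$. The symbol $\E$ denotes a uniform average over a
finite set. For the minimax principle and Ky Fan's theorems we refer to \cite{bhatia}.

For Hermitian $A_1,\ldots,A_m$ we put
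\[
B=\E_i\,A_i,\qquad Q=\E_i\,A_i^2=M_2^2 .
\]
If $u$ is a unit vector, the numbers $\mu_p(u)=\E_i\ip{u}{|A_i|^pu}$ are the moments of a probability measure on
$[0,\infty)$. Hence $\mu_p(u)^{1/p}$ is non-decreasing in $p$, and the minimax principle gives
\begin{equation}\label{eq:mono}
\lambda_j(M_p)\le\lambda_j(M_{p'}),\qquad 0<p\le p'.
\end{equation}

For $h\ge0$ let
\[
\tau_h(X)=\sum_j(\sigma_j(X)-h)_+=\max_{0\le k\le n}\Big(\sum_{j\le k}\sigma_j(X)-kh\Big).
\]
The second expression shows that $|\tau_h(X)-\tau_h(Y)|\le\|X-Y\|_1$, where $\|\cdot\|_1$ is the trace norm.
For a constant $c\ge1$ we have the implication
\begin{equation}\label{eq:fan}
\tau_h(X)\le c\,\tau_h(Y)\ \mbox{ for all }h>0\quad\Longrightarrow\quad\uin{X}\le c\,\uin{Y}.
\end{equation}
Indeed, the hypothesis extends to $h=0$ by continuity. The choice $h=\sigma_k(Y)$ gives
$\sum_{j\le k}\sigma_j(X)\le kh+c\,\tau_h(Y)\le c\sum_{j\le k}\sigma_j(Y)$, and Ky Fan's dominance theorem applies.

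A dot denotes the right derivative at $t=0$. Let $X(t)=X+t\dot X+O(t^2)$ be Hermitian. By first order perturbation
theory \cite[Chapter II]{kato}, its eigenvalues are $\lambda+t\mu+o(t)$, where $\lambda$ is an eigenvalue of $X$ and
$\mu$ runs over the eigenvalues of the compression of $\dot X$ to the corresponding eigenspace. Therefore, as $t\downarrow0$,
\begin{equation}\label{eq:pert}
\Tr\varphi(X(t))=\Tr\varphi(X)+t\Tr\varphi'(X)\dot X+o(t)
\end{equation}
for $\varphi\in C^1(\R)$. If $\dot X\le0$ then every $\mu\le0$. In that case (\ref{eq:pert}) also holds for continuous,
piecewise $C^1$ functions $\varphi$, with $\varphi'$ the left derivative.

\section{A matrix inequality for symmetrised products}
Let $A_1,\ldots,A_m$ be Hermitian. For $T\subseteq\{1,\ldots,m\}$ let $S_T$ be the symmetrised product of the
$A_i$ with $i\in T$, and let $S_\emptyset=I$. Each $S_T$ is Hermitian. Define
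\[
N_k=\E_{|T|=k}\,S_T^2,\qquad 0\le k\le m .
\]
Thus $N_0=I$, $N_1=Q$ and $N_m=S^2$. We set $N_{-1}=N_{m+1}=0$; these will only occur with coefficient zero.

\begin{theorem}\label{th:main}
For Hermitian $A_1,\ldots,A_m$ and $0\le k\le m$,
\begin{equation}\label{eq:rec}
(m-k)(N_{k+1}-N_k)+k(N_k-N_{k-1})\le m\,\E_{|T|=k}\,S_T(Q-I)S_T .
\end{equation}
\end{theorem}
\textit{Proof.}
Grouping products by their first factor gives
\begin{equation}\label{eq:first}
S_U=\E_{i\in U}\,A_iS_{U\setminus\{i\}}
\end{equation}
for every non-empty set $U$. We split
\[
m\,S_TQS_T=\sum_{i\in T}|A_iS_T|^2+\sum_{i\notin T}|A_iS_T|^2
\]
and estimate each term by $|X|^2\ge X^*Y+Y^*X-|Y|^2$, with $X=A_iS_T$.

For $i\in T$ we take $Y=S_{T\setminus\{i\}}$, and average over all pairs $(T,i)$ with $|T|=k$ and $i\in T$.
By (\ref{eq:first}), $X^*Y=S_TA_iS_{T\setminus\{i\}}$ has average $N_k$. The average of $|Y|^2$ is $N_{k-1}$. Hence
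\[
\E_{|T|=k}\sum_{i\in T}|A_iS_T|^2\ge k(2N_k-N_{k-1}).
\]

For $i\notin T$ we take $Y=S_U$ with $U=T\cup\{i\}$. The pairs $(T,i)$ correspond bijectively to the pairs $(U,i)$
with $|U|=k+1$ and $i\in U$. By (\ref{eq:first}), $Y^*X=S_UA_iS_{U\setminus\{i\}}$ has average $N_{k+1}$, and so
does $|Y|^2$. Hence
\[
\E_{|T|=k}\sum_{i\notin T}|A_iS_T|^2\ge(m-k)N_{k+1}.
\]
Adding the two estimates and subtracting $mN_k$ gives (\ref{eq:rec}).
\qed

Put $\omega_0=\omega_m=1$, and $\omega_k=2$ for $0<k<m$.

\begin{corollary}\label{co:norm}
If $Q\le I$, then $N_m\le I$ and $\sum_{k=0}^m\omega_kN_k\le2mI$. Consequently $\|S\|\le\|Q\|^{m/2}$ for all
Hermitian $A_1,\ldots,A_m$.
\end{corollary}
\textit{Proof.}
Let $Z_k=N_k-I$, so that $Z_0=0$. The right-hand side of (\ref{eq:rec}) is negative semidefinite.
Summing over $k=0,\ldots,j$ gives $(m+1)Z_j+(m-j)(Z_{j+1}-Z_j)\le0$, that is,
\[
(j+1)Z_j+(m-j)Z_{j+1}\le0,\qquad 0\le j\le m .
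\]
The case $j=m$ says that $Z_m\le0$. The sum of the other cases is
\[
(m+2)(Z_1+\cdots+Z_{m-1})+Z_m\le0 .
\]
Adding $\frac m2Z_m\le0$, we get $\sum_k\omega_kZ_k\le0$, which is the second claim. The last claim follows from
$N_m=S^2$ by homogeneity.
\qed

The bound on $\sum_k\omega_kN_k$ controls how fast $S$ changes when all the matrices are contracted in one direction.
For a unit vector $v$ let $F=vv^*$ and
\begin{equation}\label{eq:flow}
A_i(t)=(I-tF)A_i(I-tF).
\end{equation}
This deformation keeps Hermitian matrices Hermitian and PSD matrices PSD. From now on, all derivatives in $t$
refer to it.

\begin{corollary}\label{co:speed}
For every unit vector $v$ we have $\|\dot S\|_1\le2m\,\|Q\|^{m/2}$.
\end{corollary}
\textit{Proof.}
By homogeneity it suffices to treat $\|Q\|=1$. Differentiating a product of the $A_i(t)$ inserts $-F$ once at each
end and twice between any two neighbouring factors. Grouping the terms by the set $T$ of factors to the left of $F$,
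we obtain
\[
\dot S=-\sum_{k=0}^m\omega_k\,\E_{|T|=k}\,S_TFS_{T^c}.
\]
Now $\|S_TFS_{T^c}\|_1=\|S_Tv\|\,\|S_{T^c}v\|\le\frac12\ip{v}{(S_T^2+S_{T^c}^2)v}$. Since $\omega_k=\omega_{m-k}$,
Corollary \ref{co:norm} gives $\|\dot S\|_1\le\sum_k\omega_k\ip{v}{N_kv}\le2m$.
\qed

\section{Passing to unitarily invariant norms}
In their proof of (\ref{eq:bourin}), Tian and Xu \cite{tx} compare the values of $\tau_h$ on two sides of an
inequality along a deformation, namely the spectral truncation of each matrix. We borrow this idea, but use the
deformation (\ref{eq:flow}), with $v$ a top eigenvector of $Q$.

If a Hermitian matrix $X$ is deformed as in (\ref{eq:flow}), then
\begin{equation}\label{eq:square}
\frac{d}{dt}\Big|_{t=0}X(t)^2=-(FX^2+X^2F+2XFX).
\end{equation}
Suppose that $Qv=qv$ with $q=\|Q\|$. Then
\begin{equation}\label{eq:Qdot}
\dot Q=-2qF-2\,\E_i\,A_iFA_i\le0,\qquad\Tr\dot Q=-4q .
\end{equation}
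Let $\varphi$ be non-decreasing, continuous and piecewise $C^1$, so that $\varphi'(Q)\ge\varphi'(q)F$. From (\ref{eq:pert}),
(\ref{eq:Qdot}) and $\E_i\ip{v}{A_iv}^2\ge\ip{v}{Bv}^2$ we get
\begin{equation}\label{eq:Qrate}
-\frac{d}{dt}\Big|_{t=0+}\Tr\varphi(Q(t))\ge-\varphi'(q)\ip{v}{\dot Qv}\ge2\varphi'(q)\big(q+\ip{v}{Bv}^2\big).
\end{equation}

\begin{lemma}\label{le:descent}
Let $\mathcal C$ be either the set of all $m$-tuples of Hermitian $n\times n$ matrices, or the set of all $m$-tuples of PSD
ones. Let $\theta>0$ and $h=\theta^{m/2}$, and let $\Psi:\mathcal C\to[0,\infty)$ be continuous. Suppose that
\begin{equation}\label{eq:descent}
-\dot\Psi\ge2m\,q^{m/2}
\end{equation}
whenever $q=\|Q\|>\theta$ and $v$ is a unit vector with $Qv=qv$. Then $\tau_h(S)\le\Psi$ on $\mathcal C$.
\end{lemma}
\textit{Proof.}
Suppose that $D=\tau_h(S)-\Psi$ is positive at some tuple, and let $\rho$ be the value of $\Tr Q$ there. For a
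sufficiently small $\varepsilon>0$, the function $D-\varepsilon\Tr Q$ has a positive maximum on the compact set of tuples
in $\mathcal C$ with $\Tr Q\le\rho$. Consider a tuple where it is attained.

At this tuple $\tau_h(S)>0$, so $\|S\|>h$, and Corollary \ref{co:norm} gives $q>\theta$. Deform it by
(\ref{eq:flow}) with $Qv=qv$. By Corollary \ref{co:speed}, $\tau_h(S)$ decreases by at most $2mq^{m/2}t+o(t)$.
By (\ref{eq:descent}), $\Psi$ decreases by at least $2mq^{m/2}t+o(t)$. Hence $D(t)\ge D(0)+o(t)$. On the other hand,
$\Tr Q$ decreases by $4qt+o(t)$. For small $t>0$ the deformed tuple therefore lies in the same compact set and has a larger
value of $D-\varepsilon\Tr Q$. This is a contradiction.
\qed

Given $\theta>0$, let
\begin{equation}\label{eq:f}
f(x)=0\quad(x\le\theta),\qquad f(x)=x^{m/2}-\theta^{m/2}\quad(x>\theta).
\end{equation}
Then $\Tr f(X)=\tau_h(X^{m/2})$ for $X\ge0$ and $h=\theta^{m/2}$. We can now prove (\ref{eq:qm}).

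\begin{theorem}\label{th:herm}
For Hermitian $A_1,\ldots,A_m$ and every unitarily invariant norm,
\[
\|S\|\le\|M_2\|^m\qquad\mbox{and}\qquad\uin{S}\le2\,\uin{M_2^m}.
\]
If $0<p<2$, there is no constant $C$ such that $\|S\|\le C\|M_p\|^m$ for all $m$ and all Hermitian tuples.
\end{theorem}
\textit{Proof.}
The first inequality is contained in Corollary \ref{co:norm}. For the second, take $\Psi=2\Tr f(Q)$.
If $q>\theta$, then (\ref{eq:Qrate}) gives $-\dot\Psi\ge4qf'(q)=2mq^{m/2}$. So Lemma \ref{le:descent} yields
$\tau_h(S)\le2\tau_h(M_2^m)$ for all $h>0$, and (\ref{eq:fan}) applies.

Now let $0<p<2$ and $m\ge3$. With $u=(1/\sqrt2,\sqrt m/2)^T$ and
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, put
\[
H_0=(uu^*)^{1/p},\qquad H_1=2^{-1/p}J,\qquad H_k=J\quad(k\ge2).
\]
Take a space with an orthonormal basis $e_T$ indexed by the subsets of $\{1,\ldots,m\}$. For every $T$ not containing $i$,
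let $A_i$ act on the span of $(e_T,e_{T\cup\{i\}})$ as $H_{|T|}$.

We have $H_0^p\le\operatorname{diag}(1,m/2)$, $|H_1|^p=I/2$, and $|H_k|^p=I$ for $k\ge2$. Hence $\sum_i|A_i|^p$ is
bounded above by a diagonal matrix whose entry at $T$ is $m/2+(m-1)/2$ if $|T|=1$, and at most $m$ otherwise.
Thus $\|M_p\|\le1$.

A product of $m$ factors can lead from $e_\emptyset$ to $e_{\{1,\ldots,m\}}$ only if every factor enlarges the set.
The corresponding entry of $S$ is therefore the product of the off-diagonal entries of $H_0,\ldots,H_{m-1}$, namely
\[
2^{-1/p}\Big(\frac{m+2}4\Big)^{1/p-1}\sqrt{\frac m8}.
\]
This grows like $m^{1/p-1/2}$ as $m\to\infty$.
\qed

\section{Application: Proof of (\ref{eq:agm})}
The factor $2$ in Theorem \ref{th:herm} came from discarding $\ip{v}{Bv}^2$ in (\ref{eq:Qrate}). For PSD matrices, this
term falls short of $q$ only if the vectors $A_iv$ differ from each other. We compensate for the shortfall by building the
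variance of the $A_i$ into $\Psi$.

\begin{theorem}\label{th:agm}
Let $A_1,\ldots,A_m$ be PSD. Let $p\ge2$ if $m\le4$, and $p\ge5$ if $m\ge5$. Then, for every unitarily invariant norm,
\begin{equation}\label{eq:power}
\uin{S}\le\uin{M_p^m}.
\end{equation}
In particular, (\ref{eq:agm}) holds for every $m$.
\end{theorem}
\textit{Proof.}
The case $m=1$ is trivial. For $m\ge2$ the value $p=m$ is allowed, and it gives (\ref{eq:agm}). By (\ref{eq:mono}), it is
enough to prove (\ref{eq:power}) for the smallest allowed $p$.

\medskip
\noindent\textit{The case $m\ge5$.}
Let
\[
V=Q-B^2=\E_i(A_i-B)^2\ge0,\qquad G=Q+\tfrac35V=B^2+\tfrac85V .
\]
We first compare $G$ with $M_5$. For a unit vector $u$, H\"older's inequality and the scalar arithmetic-geometric mean
inequality show that the moments $\mu_p=\mu_p(u)$ satisfy
\[
\mu_2\le\mu_1^{3/4}\mu_5^{1/4}\le\tfrac38\mu_1^2+\tfrac58\mu_5^{2/5}.
\]
Since $\ip{u}{B^2u}\ge\mu_1^2$, we get $\ip{u}{Gu}\le\frac85\mu_2-\frac35\mu_1^2\le\mu_5^{2/5}$. By the minimax principle,
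$\lambda_j(G)\le\lambda_j(M_5)^2$ for all $j$. In view of (\ref{eq:fan}), it now suffices to prove that
\begin{equation}\label{eq:goal}
\tau_h(S)\le\Tr f(G)
\end{equation}
for every $\theta>0$, where $h=\theta^{m/2}$ and $f$ is given by (\ref{eq:f}).

Put $r=m/2-1\ge3/2$ and $x_0=r\theta/(r-1)$, and define
\[
\gamma(x)=\begin{cases}0,&x\le\theta,\\ r\,x_0^{r-1}(x-\theta),&\theta\le x\le x_0,\\ x^r,&x\ge x_0,\end{cases}
\qquad g(x)=\frac m2\int_0^x\gamma(y)\,dy .
\]
The middle piece of $\gamma$ is the tangent to $x^r$ at $x_0$. So $\gamma$ is convex, and $0\le\gamma(x)\le x^r$ for
$x\ge0$. It follows that $g$ is $C^1$, and that $g$ and $f-g$ are both non-negative and non-decreasing. We take
\[
\Psi=\Tr\,(f-g)(Q)+\Tr g(G).
\]
As $Q\le G$, Weyl's monotonicity principle gives $0\le\Psi\le\Tr f(G)$. By Lemma \ref{le:descent}, inequality (\ref{eq:goal})
will follow once we have checked (\ref{eq:descent}) for PSD tuples.

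Multiplying all $A_i$ by $c>0$ and $\theta$ by $c^2$ multiplies both sides of (\ref{eq:descent}) by $c^m$. We may
therefore assume that
\[
Q\le I,\qquad Qv=v,\qquad\theta<1 .
\]
The matrices $B$ and $A_i-B$ are deformed by the same congruence as the $A_i$, so (\ref{eq:square}) gives
\[
-\dot G=FG+GF+2BFB+\tfrac{16}5\,\E_i(A_i-B)F(A_i-B)\ge FG+GF+2BFB .
\]
Write $w=Bv$, $b=\ip{v}{Bv}$ and $\alpha=\gamma(1)\in[0,1]$. We apply (\ref{eq:Qrate}) to $f-g$ and (\ref{eq:pert})
to $g$, using $g'(G)\ge0$. The result is $-\dot\Psi\ge mR$, where
\begin{equation}\label{eq:R}
R=(1-\alpha)(1+b^2)+\ip{v}{G\gamma(G)v}+\ip{w}{\gamma(G)w}.
\end{equation}
We have to show that $R\ge2$.

Let $\beta=\gamma'(1)$. By convexity, for $x\ge0$,
\begin{equation}\label{eq:tangent}
\gamma(x)\ge\alpha+\beta(x-1),\qquad x\gamma(x)\ge\alpha x+\beta(x-1)+\beta(x-1)^2 .
\end{equation}
The line $\alpha+\beta(x-1)$ is the tangent to $x^r$ at the point $y=\max(1,x_0)$, which lies in $[1,r/(r-1)]$.
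Evaluating it at $x=2$ gives
\[
\alpha+\beta=y^{r-1}\big(2r-(r-1)y\big).
\]
The derivative of this expression in $y$ is $r(r-1)y^{r-2}(2-y)$, so its minimum over the interval is attained at an
endpoint. The values at the endpoints are $r+1\ge\frac52$ and $r(1+\frac1{r-1})^{r-1}\ge\frac32\sqrt3>\frac52$.
Hence $\alpha+\beta\ge\frac52$, and in particular
\begin{equation}\label{eq:beta}
\beta\ge\alpha+\tfrac52(1-\alpha).
\end{equation}

Next, put $W=I-B^2$. Since $B\ge0$ and $B^2\le Q\le I$, we have $0\le B\le I$. Moreover,
\[
Vv=Wv,\qquad (G-I)v=\tfrac35Wv,\qquad G-I=\tfrac85V-W .
\]
Let $s=\ip{v}{Wv}=1-\|w\|^2$, and choose $\xi\in[0,1]$ with $\ip{v}{BWv}=\xi s$. We need four estimates:
\begin{align*}
2-2b&\le(2-\xi)s, & \ip{w}{Ww}&\le\xi s,\\
\|Wv\|^2&\ge(1-\xi)s, & \ip{w}{Vw}&\ge\xi^2s .
\end{align*}
The first follows from $2(1-x)\le(2-x)(1-x^2)$ on $[0,1]$. The second and third follow from $B^2W\le BW$ and
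$W^2=W-B^2W$. For the fourth, expand $\ip{w-\xi v}{V(w-\xi v)}\ge0$ and use $\ip{v}{Vv}=s$ and $\ip{w}{Vv}=\xi s$.

The last three estimates give
\[
\ip{v}{(G-I)v}+\|(G-I)v\|^2+\ip{w}{(G-I)w}\ge\eta s,
\]
where
\[
\eta=\tfrac35+\tfrac9{25}(1-\xi)+\tfrac85\xi^2-\xi .
\]
Also $\ip{v}{Gv}+\|w\|^2=2-\frac25s$, and the first estimate gives $1+b^2\ge2b\ge2-(2-\xi)s$.
Inserting (\ref{eq:tangent}) in (\ref{eq:R}), we obtain
\[
R-2\ge s\Big(\beta\eta-\tfrac25\alpha-(1-\alpha)(2-\xi)\Big).
\]
Finally,
\[
\tfrac52\eta-(2-\xi)=\tfrac25\big((1-3\xi)^2+\xi^2\big)\ge0,
\]
which also shows that $\eta\ge\frac25$. Together with (\ref{eq:beta}) this gives
$\beta\eta\ge\frac25\alpha+(1-\alpha)(2-\xi)$. Hence $R\ge2$, and (\ref{eq:goal}) is proved.

\medskip
\noindent\textit{The cases $m=2,3,4$.}
If $-K\le S\le K$ then $\uin{S}\le\uin{K}$, as one sees by applying Ky Fan's maximum principle to $K$ in an eigenbasis
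of $S$. For $m=2$ we can take $K=Q$.

Let $m=3$ or $4$. Each product in (\ref{eq:S}) has the form $X^*Y$, where $X$ and $Y$ are both of the form
$A_j^{(m-2)/2}A_i$ with $i\ne j$. Averaging $\pm(X^*Y+Y^*X)\le|X|^2+|Y|^2$, as is done for $m=3$ in \cite{ll},
shows that we can take
\[
K=\E_{i\ne j}\,A_iA_j^{m-2}A_i .
\]
Let $P=\E_i\,A_i^{m-2}$. Then
\begin{equation}\label{eq:K}
(m-1)K=\frac m2L+\frac12\,\E_i\,L_i,
\end{equation}
where $L=\E_i\,A_iPA_i$ and $L_i=mA_iPA_i-2A_i^m$. Write $t_j=\lambda_j(M_2)$. Since $m-2\le2$, we have
$\lambda_j(P)\le t_j^{m-2}$ by (\ref{eq:mono}).

The scalar inequality $m\,t^{m-2}a^2\le2a^m+(m-2)t^m$ for $a,t\ge0$ gives
\[
L_i\le(m-2)t_j^mI+mA_i(P-t_j^{m-2}I)A_i .
\]
The last term has at most $j-1$ positive eigenvalues. Hence $\lambda_j(L_i)\le(m-2)t_j^m$ for all $i$ and $j$.

To bound $L$, let $\Pi$ be a projection of rank $k$ and put $\ell=\lambda_k(P)$. From $P\le\ell I+(P-\ell I)_+$ we get
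\[
\Tr\Pi L\le\ell\Tr\Pi Q+\Tr Q(P-\ell I)_+\le\sum_{j\le k}\lambda_j(Q)\lambda_j(P)\le\sum_{j\le k}t_j^m ,
\]
where we used $\Tr XY\le\sum_j\lambda_j(X)\lambda_j(Y)$ for Hermitian $X,Y$.
Since $\frac m2+\frac{m-2}2=m-1$, identity (\ref{eq:K}) now gives $\Tr\Pi K\le\sum_{j\le k}t_j^m$.
As $K\ge0$, Ky Fan's theorems yield $\uin{S}\le\uin{K}\le\uin{M_2^m}$.
\qed

\textit{Remark:} We do not claim that the order $5$ is optimal, and we do not know whether the factor $2$ in
Theorem \ref{th:herm} can be removed.

\begin{thebibliography}{99}
\bibitem{ajz} W.~Albar, M.~Junge and M.~Zhao, ``Noncommutative versions of the arithmetic-geometric mean inequality'',
arXiv:1703.00546 (2017).
\bibitem{aud} K.M.R.~Audenaert, ``A singular value inequality for Heinz means'',
Lin.\ Alg.\ Appl.\ \textbf{422}, 279--283 (2007).
\bibitem{bhatia} R.~Bhatia, \textit{Matrix Analysis}, Springer, New York (1997).
\bibitem{bd} R.~Bhatia and C.~Davis, ``More matrix forms of the arithmetic-geometric mean inequality'',
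SIAM J.\ Matrix Anal.\ Appl.\ \textbf{14}, 132--136 (1993).
\bibitem{bk} R.~Bhatia and F.~Kittaneh, ``On the singular values of a product of operators'',
SIAM J.\ Matrix Anal.\ Appl.\ \textbf{11}, 272--277 (1990).
\bibitem{bourin} J.-C.~Bourin, ``Matrix subadditivity inequalities and block-matrices'',
Internat.\ J.\ Math.\ \textbf{20}, 679--691 (2009).
\bibitem{desa} C.~De Sa, ``Random reshuffling is not always better'',
Advances in Neural Information Processing Systems \textbf{33} (2020).
\bibitem{ikw} A.~Israel, F.~Krahmer and R.~Ward, ``An arithmetic-geometric mean inequality for products of three matrices'',
Lin.\ Alg.\ Appl.\ \textbf{488}, 1--12 (2016).
\bibitem{kato} T.~Kato, \textit{Perturbation Theory for Linear Operators}, Springer, Berlin (1980).
\bibitem{ll} Z.~Lai and L.-H.~Lim, ``Recht--R\'e noncommutative arithmetic-geometric mean conjecture is false'',
Proc.\ Mach.\ Learn.\ Res.\ \textbf{119}, 5608--5617 (2020).
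\bibitem{rr} B.~Recht and C.~R\'e, ``Toward a noncommutative arithmetic-geometric mean inequality: conjectures,
case-studies, and consequences'', Proc.\ Mach.\ Learn.\ Res.\ \textbf{23}, 11.1--11.24 (2012).
\bibitem{tx} Y.~Tian and J.~Xu, ``A proof of Bourin's crossed-Heinz conjecture'', arXiv:2611.35532 (2026).
\bibitem{zhang} T.~Zhang, ``A note on the matrix arithmetic-geometric mean inequality'',
Electron.\ J.\ Linear Algebra \textbf{34}, 283--287 (2018).
\bibitem{zhong} Y.~Zhong, ``When the noncommutative AM-GM inequality holds'', arXiv:2610.04874 (2026).
\end{thebibliography}
\end{document}
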